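\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the criterion for elementary equivalence of rings
with a finitely generated additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miasnikov and Sohrabi described in algebraic terms when two rings with
finitely generated additive groups are elementarily equivalent. We give a
short self-contained proof of their theorem. It needs no definition of the
integers and no finite axiomatizability theorem. Their place is taken by the
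fact that a monic polynomial has finitely many roots in a reduced Noetherian
ring.\\
{\bf MSC:} 03C60\\
{\bf Keywords:} Ring, Elementary Equivalence, Ring of Scalars, Nilradical
\end{abstract}

\section{Introduction}

In~\cite{MS} Miasnikov and Sohrabi determined when two rings with finitely
generated additive groups have the same first-order theory. Their result is a
counterpart of Oger's theorem on nilpotent groups~\cite{Oger}, and the subject
was developed further in~\cite{MOS,Sohrabi}. We keep the terminology
of~\cite{MS}. A \emph{ring} is an abelian group with a biadditive
multiplication. It is a \emph{scalar ring} if it is commutative and associative
and has a unit; we allow $1=0$. A ring $R$ is an \emph{FDZ-algebra} if its
additive group $R^+$ is finitely generated, and a scalar ring with this
property is an \emph{FDZ-scalar ring}.

Our purpose is to prove the main theorem of~\cite{MS}, for all FDZ-algebras,
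from textbook facts alone.

\subsection{Statement of the main result}

Elementary equivalence of rings refers to the language $L=\{+,\cdot,0\}$. For a
ring $R$, let $R^2$ be the subgroup generated by all products; it is an ideal.
Let $\Ann(R)$ be the set of $x$ with $xR=Rx=0$. For an ideal $I$, let $\Is(I)$
be the set of $x\in R$ with $nx\in I$ for some integer $n\geq1$. Put
\begin{gather*}
\Delta(R)=\Is(R^2)\cap\Ann(R),\\
M(R)=\Is(R^2+\Ann(R)),\qquad N(R)=\Is(R^2)+\Ann(R).
\end{gather*}
Suppose that $R$ is an FDZ-algebra. Then $M(R)/N(R)$ is the torsion subgroup of
$R/N(R)$, so it has a finite order $e(R)$. A subgroup $R_0$ with
$\Ann(R)=\Delta(R)\oplus R_0$ is called an \emph{addition} of $R$.

\begin{thm}[{\cite[Theorem 1.5]{MS}}]\label{main}
For FDZ-algebras $R$ and $S$, conditions (1) and (2) are equivalent.
\begin{enumerate}
\item[(1)] $R\equiv S$.
\item[(2)] Either $e(R)=1$ and $R\cong S$, or $e(R)\neq1$ and there are a ring
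monomorphism $\phi:R\to S$, an addition $R_0$ of $R$ and an addition $S_0$ of
$S$ with the following properties:
\begin{enumerate}
\item[(a)] $\phi$ induces an isomorphism $R/R_0\to S/S_0$;
\item[(b)] $\phi$ induces an isomorphism $M(R)/N(R)\to M(S)/N(S)$;
\item[(c)] $\phi(R_0)$ is a subgroup of $S_0$ of finite index prime to $e(R)$.
\end{enumerate}
\end{enumerate}
\end{thm}

As in~\cite{MS}, we refer to $(1)\Rightarrow(2)$ as the \emph{characterization
theorem}.

\subsection{Our approach}

If $R\equiv S$, then a presentation of $R$ can be realized in $S$, and this
gives a homomorphism $R\to S$. One can make it surjective modulo $nS$ for any
fixed $n$. The difficulty is to make it surjective modulo $\Ann(S)$.

In~\cite{MS} this is overcome by showing that FDZ-scalar rings, their finitely
generated modules and their module-finite algebras are each determined by one
sentence among structures of the same kind. That argument interprets a
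decomposition of zero into prime ideals, bounds ranks by sentences, defines
$\Z$ in the quotient domains by a uniform version of J.~Robinson's
theorem~\cite{Robinson}, and then defines pseudo-bases. The later
paper~\cite{MOS} contains the same axiomatizability theorems, with generators
named, along with variants of Theorem~\ref{main}. (Our account of~\cite{MOS}
relies on the statements reproduced in~\cite[Section 1.2]{Sohrabi}, not on its
proofs.) For scalar rings one could also quote~\cite{AKNS}, which rests on
bi-interpretability with arithmetic.

We omit this whole stage, and we neither use nor reprove these theorems. An
axiom for $R$ must work against every $S$ at once, whereas for
Theorem~\ref{main} we may choose our sentence after $S$ is given. Let $A$ and
$B$ be the largest rings of scalars of $R$ and $S$. There are only finitely
many homomorphisms from $A$ to the quotient of $B$ by its nilradical, so
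surjectivity modulo one integer excludes all those that are not onto. A single
sentence therefore produces a homomorphism $R\to S$ together with a compatible
surjection $A\to B$. Generation of $S/\Ann(S)$ over $B$, which is first-order,
then amounts to generation over $\Z$. This shortcut is the contribution of the
present paper.

The other ideas are borrowed. The largest ring of scalars and its
interpretability are due to Myasnikov~\cite{Myasnikov}; we prove directly the
case we need. Formulas satisfied by generators, and the embeddings of index
prime to $n$ that they yield, come from the work of Oger and of Oger and
Sabbagh on nilpotent groups~\cite{Oger,OS}. Lifting along nilpotent ideals is
also used in~\cite{AKNS}. For the converse we follow the idea
of~\cite[Section 5]{MS}, which is to correct $\phi$ in an ultrapower, and we
use the same nonstandard integers. We write the correction without structure
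constants, so that it also settles the case $e(R)=1$.

\subsection{Organization of the paper}

Section~\ref{pre} deals with rings of scalars and with additions.
Section~\ref{scalar} gives a surjectivity test for homomorphisms of FDZ-scalar
rings. The characterization theorem is deduced from it in Section~\ref{char},
and the converse is proved in Section~\ref{conv}.

\section{Preliminaries}\label{pre}

We use the structure theory of finitely generated abelian groups, the fact that
a divisible subgroup of an abelian group is a direct summand, and \L o\'s's
theorem~\cite{Hodges}. Homomorphisms of scalar rings preserve $1$, and
$\Nil(A)$ denotes the ideal of nilpotent elements of a scalar ring $A$. An
FDZ-scalar ring $A$ is Noetherian and integral over $\Z$. Thus $\Nil(A)$ is a
nilpotent ideal, $A/\Nil(A)$ embeds in a finite product of integral domains,
and each element of $A$ is a root of a monic polynomial over $\Z$;
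see~\cite[Chapters 4, 5 and 7]{AM}.

\subsection{The largest ring of scalars}

Let $R$ be a ring. Write $\hat R=R/\Ann(R)$, and $\hat x$ for the class of
$x\in R$. For an additive endomorphism $\alpha\in\End(R^2)$ and $x,x'\in R$,
let $s(x,\alpha,x')$ mean that
\[
\alpha(xy)=x'y\quad\text{and}\quad\alpha(yx)=yx'\qquad\text{for all }y\in R.
\]
Define
\[
P(R)=\{\alpha\in\End(R^2):\ \forall x\,\exists x'\ s(x,\alpha,x')\}.
\]
This is a concrete description of the largest ring of scalars of the bilinear
map $\hat R\times\hat R\to R^2$ given by multiplication.

\begin{lem}\label{P}
$P(R)$ is a scalar ring, and $\hat R$ is a $P(R)$-module in which
$\alpha\hat x=\hat x'$ if and only if $s(x,\alpha,x')$. If $R$ is an
FDZ-algebra, then $P(R)$ is an FDZ-scalar ring.
\end{lem}

\begin{proof}
The relation $s(x,\alpha,x')$ depends only on $\hat x$, $\alpha$ and $\hat x'$,
and the first two of these determine the third. It is additive in $(x,x')$ and
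in $(\alpha,x')$. Moreover $s(x,\mathrm{id},x)$ holds, and $s(x,\beta,x')$
together with $s(x',\alpha,x'')$ implies $s(x,\alpha\beta,x'')$. So $P(R)$ is a
unitary subring of $\End(R^2)$ and $\hat R$ is a module over it. If
$s(x,\alpha,x')$ and $s(y,\beta,y')$, then
\[
\alpha\beta(xy)=\alpha(xy')=x'y'=\beta(x'y)=\beta\alpha(xy),
\]
so $P(R)$ is commutative. If $R^+$ is finitely generated, so are the additive
groups of $R^2$, $\End(R^2)$ and $P(R)$.
\end{proof}

Let $\langle R,P(R)\rangle$ be the two-sorted structure consisting of the ring
$R$, the scalar ring $P(R)$ and the relation $s$.

\begin{lem}\label{interpret}
If $R\equiv S$ are FDZ-algebras, then
$\langle R,P(R)\rangle\equiv\langle S,P(S)\rangle$.
\end{lem}

\begin{proof}
Choose $k\geq1$ such that both $R^+$ and $S^+$ can be generated by $k$
elements. If $u_1,\dots,u_k$ generate $R^+$, then $R^2=u_1R+\dots+u_kR$. In
particular $R^2$ is definable as the set of sums of $k$ products. To a tuple
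$c=(x_1,\dots,x_k,x_1',\dots,x_k')$ of elements of $R$ attach the subgroup
\[
\Gamma_c=\Bigl\{\Bigl(\sum_{i=1}^k x_iy_i,\ \sum_{i=1}^k x_i'y_i\Bigr):\
y_1,\dots,y_k\in R\Bigr\}\leq R^2\times R^2.
\]
Call $c$ a \emph{code} if $\Gamma_c$ is the graph of a map
$\alpha_c:R^2\to R^2$, necessarily additive, such that
$\forall x\,\exists x'\ s(x,\alpha_c,x')$. This is a first-order condition on
$c$, and it implies $\alpha_c\in P(R)$. Every $\alpha\in P(R)$ has a code: take
$x_i=u_i$ and any $x_i'$ with $s(u_i,\alpha,x_i')$.

The relation $\alpha_c(z)=z'$ is first-order in $c,z,z'$. Hence equality, sum,
product and unit in $P(R)$, as well as $s$, are expressed on codes by formulas
of $L$. All these formulas are without parameters and depend only on $k$. So
each sentence about $\langle R,P(R)\rangle$ translates into a sentence about
$R$, and the same translation is valid for $S$.
\end{proof}

\subsection{Some facts on additions}

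Let $R$ be an FDZ-algebra. The group $\Ann(R)/\Delta(R)$ embeds in the free
abelian group $R/\Is(R^2)$. Hence additions exist and are free abelian of
finite rank. For each addition $R_0$ the definitions give
\begin{equation}\label{N}
N(R)=\Is(R^2)\oplus R_0.
\end{equation}

\begin{lem}\label{pi}
For each addition $R_0$ of an FDZ-algebra $R$ there is an additive map
$\pi:R\to R_0$ that vanishes on $R^2$ and is multiplication by $e(R)$ on $R_0$.
\end{lem}

\begin{proof}
Since $R/M(R)$ is free abelian, there is an additive retraction $R\to M(R)$.
Follow it by multiplication by $e(R)$, which takes $M(R)$ into $N(R)$, and then
by the projection onto $R_0$ in~\eqref{N}.
\end{proof}

We shall use $\pi$ to build corrections of the following kind.

\begin{lem}\label{twist}
Let $\phi:R\to S$ be a homomorphism of arbitrary rings. Let $R_0\leq\Ann(R)$
and $S_0\leq\Ann(S)$ be subgroups such that $\phi(R_0)\leq S_0$ and the induced
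map $R/R_0\to S/S_0$ is bijective. Let $\theta:R\to S_0$ be an additive map
vanishing on all products. If $\phi+\theta$ maps $R_0$ bijectively onto $S_0$,
then $\phi+\theta:R\to S$ is an isomorphism of rings.
\end{lem}

\begin{proof}
Put $\psi=\phi+\theta$. Since $\theta$ kills products and has values in
$\Ann(S)$, we have $\psi(xy)=\phi(x)\phi(y)=\psi(x)\psi(y)$. The map $\psi$
restricts to a bijection $R_0\to S_0$ and induces the same bijection
$R/R_0\to S/S_0$ as $\phi$. So it is bijective.
\end{proof}

\section{Homomorphisms of FDZ-scalar rings}\label{scalar}

The next lemma replaces the finite axiomatizability theorems. The integer in it
is allowed to depend on both rings.

\begin{lem}\label{onto}
Let $A$ and $B$ be FDZ-scalar rings. There is an integer $m\geq1$ such that
every homomorphism $g:A\to B$ satisfying
\[
B=g(A)+mB\qquad\text{and}\qquad\Nil(B)\subseteq g(\Nil(A))B
\]
is surjective.
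\end{lem}

\begin{proof}
The ring $C=B/\Nil(B)$ embeds in a finite product of integral domains, so a
monic polynomial over $\Z$ has finitely many roots in $C$. The group $A^+$ is
generated by finitely many elements, each a root of such a polynomial. Hence
there are only finitely many homomorphisms $f:A\to C$. If $f$ is not onto, then
$C/f(A)$ is a non-zero finitely generated abelian group, so $C\neq f(A)+p_fC$
for some prime $p_f$. Let $m$ be the product of these primes, with $m=1$ if
there are none.

Now let $g$ be as in the statement. The composite $f:A\to B\to C$ satisfies
$C=f(A)+mC$, so it is onto by the choice of $m$. That is, $B=g(A)+\Nil(B)$. Put
$I=g(\Nil(A))$, a nilpotent ideal of the ring $g(A)$. Then $B=g(A)+IB$, and
substituting this equality into itself gives $B=g(A)+I^tB$ for every $t\geq1$.
For large $t$ this says $B=g(A)$.
\end{proof}

\begin{rem}
The condition on nilradicals cannot be dropped. For $A=B=\Z[X]/(X^2)$ and a
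prime $p\nmid m$, the map $X\mapsto pX$ is surjective modulo $m$ but is not
surjective.
\end{rem}

\section{Elementary equivalence of FDZ-algebras}\label{char}

We first transfer one sentence from $R$ to $S$. The rest of the
characterization theorem is a computation with subgroups.

\begin{prop}\label{embed}
Let $R\equiv S$ be FDZ-algebras and let $n\geq1$. There is a ring monomorphism
$\phi:R\to S$ such that $S=\phi(R)+\Ann(S)$ and the index $[S:\phi(R)]$ is
finite and prime to $n$.
\end{prop}

\begin{proof}
We may assume $n\geq2$. Put $A=P(R)$ and $B=P(S)$, and take $m$ from
Lemma~\ref{onto}. Choose non-zero generators $u_1,\dots,u_k$ of $R^+$ that
include all its non-zero elements of finite order. Choose generators
$a_1,\dots,a_l$ of $A^+$ such that $a_1,\dots,a_r$ generate $\Nil(A)$. In
$\langle R,A\rangle$ the tuples $\bar u,\bar a$ have the following properties.
\begin{enumerate}
\item[(i)] They satisfy fixed finite sets of defining relations of the abelian
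groups $R^+$ and $A^+$. Each $u_iu_j$ is a fixed integer combination of
$\bar u$, and $1$ and each $a_ia_j$ are fixed integer combinations of $\bar a$.
Each $u_i$ is non-zero.
\item[(ii)] Every element of $R$ is congruent modulo $nR$ to one of the
finitely many sums $\sum t_iu_i$ with integers $0\leq t_i<n$. The same holds
for $A$, $\bar a$ and $m$ in place of $R$, $\bar u$ and $n$.
\item[(iii)] For all $\alpha\in A$, if $\alpha^2\in a_1A+\dots+a_rA$, then
$\alpha\in a_1A+\dots+a_rA$.
\item[(iv)] $\hat R=A\hat u_1+\dots+A\hat u_k$, and each $a_i\hat u_j$ is a
fixed integer combination of $\hat u_1,\dots,\hat u_k$.
\end{enumerate}
Together these form one first-order formula in $\bar u,\bar a$. By
Lemma~\ref{interpret}, some tuples $\bar v,\bar b$ satisfy the same formula in
$\langle S,B\rangle$.

By (i), the assignments $u_i\mapsto v_i$ and $a_i\mapsto b_i$ extend to a
homomorphism of rings $\phi:R\to S$ and a homomorphism of scalar rings
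$g:A\to B$. By (ii), $B=g(A)+mB$. Repeated use of (iii) shows that the ideal
$b_1B+\dots+b_rB=g(\Nil(A))B$ contains every nilpotent element of $B$. So $g$
is onto by Lemma~\ref{onto}, which means that the $b_i$ generate $B^+$. By
(iv), the group $\hat S$ is then generated by the elements $b_i\hat v_j$, and
these are integer combinations of $\hat v_1,\dots,\hat v_k$. Therefore
$S=\phi(R)+\Ann(S)$.

By (ii), the finitely generated abelian group $G=S/\phi(R)$ satisfies $G=nG$.
So it is finite of order prime to $n$. In particular the torsion-free rank of
$S^+$ is at most that of $R^+$. The same argument with $R$ and $S$ exchanged
shows that the ranks are equal. Hence $\ker\phi$ consists of elements of finite
order. Every non-zero element of finite order is some $u_i$, and $v_i\neq0$ by
(i). So $\phi$ is injective.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ of Theorem~\ref{main}]
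Apply Proposition~\ref{embed} with
\[
n=e(R)\cdot[\Is(S^2):S^2],
\]
and identify $R$ with the subring $\phi(R)$ of $S$. From $S=R+\Ann(S)$ we get
\[
R^2=S^2,\qquad\Ann(R)=R\cap\Ann(S).
\]
Since $n\Is(S^2)\leq S^2\leq R$ and $[S:R]$ is prime to $n$, we have
$\Is(S^2)\leq R$. So $\Is(R^2)$, computed in $R$, equals $\Is(S^2)$, and
consequently $\Delta(R)=\Delta(S)$.

Take any addition $S_0$ of $S$ and put $R_0=R\cap S_0$. Intersecting
$\Ann(S)=\Delta(S)\oplus S_0$ with $R$, which contains $\Delta(S)$, gives
$\Ann(R)=\Delta(R)\oplus R_0$. So $R_0$ is an addition of $R$. Also
$S=R+\Delta(S)+S_0=R+S_0$, and thus the inclusions induce isomorphisms
\[
R/R_0\cong S/S_0,\qquad S_0/R_0\cong S/R.
\]
These give (a) and (c). By~\eqref{N} and the equality $\Is(R^2)=\Is(S^2)$, the
first isomorphism takes $N(R)/R_0$ onto $N(S)/S_0$. So $\phi$ induces an
isomorphism $R/N(R)\to S/N(S)$, and passing to torsion subgroups gives (b).
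This completes the proof when $e(R)\neq1$.

Suppose $e(R)=1$. The groups $R_0$ and $S_0$ are free abelian of the same rank,
so there is an additive bijection $\tau:R_0\to S_0$. With $\pi$ from
Lemma~\ref{pi}, put $\theta=(\tau-\phi|_{R_0})\circ\pi$. Then $\phi+\theta$
agrees with $\tau$ on $R_0$, and $R\cong S$ by Lemma~\ref{twist}.
\end{proof}

\section{The converse of the characterization theorem}\label{conv}

For general $e(R)$, a correction through $\pi$ changes $\phi|_{R_0}$ only by a
multiple of $e(R)$. We show that in an ultrapower this is enough. Fix a
non-principal ultrafilter on $\N$, and denote the corresponding ultrapowers of
groups, rings and maps by a star.

\begin{lem}\label{unit}
If $d$ and $e$ are coprime positive integers, there is an additive map
$h:\Z^*\to\Z^*$ such that $x\mapsto dx+eh(x)$ is a bijection of $\Z^*$.
\end{lem}

\begin{proof}
Consider the ideal $D=\bigcap_{k\geq1}k\Z^*$, where $k$ runs over the ordinary
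positive integers. Since $\Z^*$ is torsion-free, $D$ is a torsion-free
divisible group. So $\Z^*=D\oplus C$ for some additive subgroup $C$. Let $\rho$
be the projection onto $C$.

Let $q_j$ be the product of the primes $p\leq j$ that do not divide $d$, and
let $q\in\Z^*$ be the class of $(q_j)_{j\in\N}$. Each prime $p\leq j$ divides
exactly one of $d$ and $eq_j$, so $d+eq_j$ is invertible modulo $j!$. The class
of $(j!)_{j\in\N}$ lies in $D$, and therefore $d+eq$ is invertible in the ring
$\Z^*/D$.

Put $h(x)=q\rho(x)$. The map $x\mapsto dx+eh(x)$ restricts to multiplication by
$d$ on $D$ and induces multiplication by $d+eq$ on $\Z^*/D$. Both of these are
bijective, so the map is bijective.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ of Theorem~\ref{main}]
Isomorphic rings are elementarily equivalent, so let $\phi$, $R_0$ and $S_0$ be
as in the second alternative of (2). Put $e=e(R)$ and take $\pi$ from
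Lemma~\ref{pi}. By (c) and the elementary divisor theorem, there are bases
$u_1,\dots,u_r$ of $R_0$ and $w_1,\dots,w_r$ of $S_0$ such that
$\phi(u_i)=d_iw_i$, with each $d_i$ a positive integer prime to $e$.

Pass to ultrapowers. By \L o\'s's theorem, $R_0^*\leq\Ann(R^*)$ and
$S_0^*\leq\Ann(S^*)$, and (a) shows that $\phi^*$ induces a bijection
$R^*/R_0^*\to S^*/S_0^*$. Likewise $\pi^*:R^*\to R_0^*$ kills all products and
is multiplication by $e$ on $R_0^*$. The $u_i$ and the $w_i$ are bases of
$R_0^*$ and $S_0^*$ over $\Z^*$. Let $h_i$ be the map given by Lemma~\ref{unit}
for $d_i$ and $e$, and define an additive map $h:R_0^*\to S_0^*$ by
\[
h\Bigl(\sum_{i=1}^r x_iu_i\Bigr)=\sum_{i=1}^r h_i(x_i)w_i,\qquad x_i\in\Z^*.
\]
With $\theta=h\circ\pi^*$ we obtain
\[
(\phi^*+\theta)\Bigl(\sum_{i=1}^r x_iu_i\Bigr)
=\sum_{i=1}^r\bigl(d_ix_i+eh_i(x_i)\bigr)w_i.
\]
Thus $\phi^*+\theta$ maps $R_0^*$ bijectively onto $S_0^*$. Lemma~\ref{twist}
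gives $R^*\cong S^*$, and hence $R\equiv S$ by \L o\'s's theorem.
\end{proof}

\end{document}
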